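\documentclass[a4paper,twoside]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\mass}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{A Short Proof of Existence and Stability of\\ Non-Isothermal Plane Couette Flow for the Boltzmann Equation}
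\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Chang and Zhong recently constructed the steady flow of a rarefied gas between two slowly moving, nearly isothermal diffuse walls, for all cutoff potentials $-3<\gamma\le1$, and proved that it is stable under perturbations with polynomial velocity tails. We give a short, self-contained proof of both results. It rests on one weighted $L^\infty$ estimate for the linearized equation on a backward half-line in time, valid for Gaussian and polynomial weights alike. The estimate follows by compactness from a Liouville theorem for ancient solutions. The steady state and the global solution are then obtained by contraction, and the decay rates by multiplying with a function of time. No coercivity inequality, macroscopic estimate, $L^2$--$L^\infty$ bootstrap or penalization is needed.
\end{abstract}

\tableofcontents

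\section{Introduction}

We study a gas in the channel $\Omega=\mathbb T_x\times(-1,1)_y\times\mathbb T_z$, where $\mathbb T=\R/\mathbb Z$. The wall $y=\pm1$ slides in the direction $e_x$ with speed $U=\pm\alpha$. Its temperature is $T=1+\delta\vartheta$, with $\vartheta\in L^\infty(\partial\Omega)$ fixed. Write $\bx=(x,y,z)$, let $n$ be the outward normal, and set $\gamma_\pm=\{(\bx,v)\in\partial\Omega\times\R^3:\pm n\cdot v>0\}$. The wall Maxwellian and the outgoing mass flux are
\[
M_w(\bx,v)=\frac1{2\pi T^2}\,e^{-\frac{|v-Ue_x|^2}{2T}},
\qquad
\cJ F(\bx)=\int_{n\cdot v>0}F(\bx,v)|v_y|\,dv .
\]
Steady states solve
\begin{equation}\label{steady}
v\cdot\nabla_\bx F=Q(F,F),\qquad F|_{\gamma_-}=M_w\cJ F,\qquad
\frac12\int_\Omega\int_{\R^3}F\,dv\,d\bx=1 .
\end{equation}
The collision operator is $Q=Q_+-Q_-$, where
\[
Q_+(F,G)=\int_{\R^3}\int_{\mathbb S^2}B\,F(v_*')G(v')\,d\omega\,dv_*,\qquad
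Q_-(F,G)=G(v)\int_{\R^3}\int_{\mathbb S^2}B\,F(v_*)\,d\omega\,dv_*,
\]
with $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v_*+[(v-v_*)\cdot\omega]\omega$. We assume
\[
B=|v-v_*|^\gamma B_0(\cos\theta),\qquad \cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\omega,\qquad
-3<\gamma\le1,\qquad 0\le B_0(\cos\theta)\le C|\cos\theta|,
\]
and that $B_0$ is not zero almost everywhere. Replacing $B_0$ by its even part does not change $Q$, so we take it even.

Steady solutions near equilibrium with diffuse walls go back to Guiraud \cite{Gui}. The recent theory is built on Guo's $L^2$--$L^\infty$ method \cite{Guo}. Variable wall temperature was treated by Esposito--Guo--Kim--Marra \cite{EGKM} for hard potentials, by Duan--Huang--Wang--Zhang \cite{DHWZ} for soft potentials, and by Medina \cite{Med} for Maxwell boundary conditions. For moving walls, Esposito--Lebowitz--Marra \cite{ELM} studied the hydrodynamic regime, and Duan--Liu--Yang \cite{DLY} proved existence and stability of isothermal Couette flow for Maxwell molecules. The two theorems below are due to Chang and Zhong \cite{CZ}. They replace Guo's stochastic cycles by an equation for the wall fluxes. Their proof then carries out the $L^2$--$L^\infty$ argument, with its elliptic test functions, twice: for a two-parameter approximation of the steady problem, and for a coupled system describing the unsteady one.

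A second line of work uses compactness. Cercignani--Palczewski \cite{CP}, Chen--Hsia--Kawagoe \cite{CHK} and Kawagoe \cite{Kaw} solve steady problems with prescribed incoming data by the Fredholm alternative. Our method is closest to theirs. We include time among the variables, which lets one argument give the steady state and its stability under diffuse reflection.

\medskip
\noindent\textbf{Notation.}
We write $\jv=(1+|v|^2)^{1/2}$, $w_l=\jv^{2l}$, $D=\partial_t+v\cdot\nabla_\bx$, and $d\gamma=|v_y|\,dv\,dx\,dz$ on $\gamma_\pm$. The equilibrium Maxwellians and the total mass are
\[
\mu=(2\pi)^{-3/2}e^{-|v|^2/2},\qquad M=\sqrt{2\pi}\,\mu,\qquad
\mass[f]=\int_\Omega\int_{\R^3}f\,dv\,d\bx .
\]
Both $M$ and $M_w$ have incoming flux one. Constants may depend on $B$, on $\|\vartheta\|_{L^\infty}$ and on the velocity weight in use, but never on $\alpha$ or $\delta$. Solutions are mild: they are absolutely continuous along almost every characteristic, and their initial and boundary values are the limits along characteristics. In particular, a bound by a continuous function of $(t,v)$ that holds almost everywhere in the interior also holds almost everywhere on the boundary and on each time slice.

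\medskip
Following \cite{CZ}, we expand the steady state and the wall Maxwellian as
\begin{align}
F^s&=\mu+\sqrt\mu\,G^s,\qquad G^s=\alpha G_1^\alpha+\delta G_1^\delta+(\alpha^2+\delta^2)G_R,\label{exp-F}\\
M_w&=M+\sqrt{2\pi\mu}\,\big[\alpha\eta_1^\alpha+\delta\eta_1^\delta+(\alpha^2+\delta^2)\eta_R\big].\label{exp-M}
\end{align}
Here $\eta_1^\alpha=\pm v_x\sqrt\mu$ on $y=\pm1$, $\eta_1^\delta=\vartheta(|v|^2/2-2)\sqrt\mu$, and \eqref{exp-M} defines $\eta_R$. Put $\Gamma(G,H)=\mu^{-1/2}Q(\sqrt\mu G,\sqrt\mu H)$ and $LG=-\Gamma(\sqrt\mu,G)-\Gamma(G,\sqrt\mu)$. Each of the three corrections is required to solve
\begin{equation}\label{corr}
v\cdot\nabla_\bx G+LG=\mathfrak F,\qquad
G|_{\gamma_-}=\sqrt{2\pi\mu}\,\cJ(\sqrt\mu G)+\eta,\qquad \mass[\sqrt\mu G]=0 .
\end{equation}
The data $(\mathfrak F,\eta)$ are $(0,\eta_1^\alpha)$ for $G_1^\alpha$ and $(0,\eta_1^\delta)$ for $G_1^\delta$. For $G_R$ they are
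\begin{equation}\label{corr-R}
\mathfrak F=\frac{\Gamma(G^s,G^s)}{\alpha^2+\delta^2},\qquad
\eta=\eta_R+\frac{(M_w-M)\,\cJ(\sqrt\mu G^s)}{(\alpha^2+\delta^2)\sqrt\mu}.
\end{equation}

\begin{theorem}\label{thm-1}
Let $-3<\gamma\le1$ and $l\ge0$. There are positive constants $\alpha_0,\delta_0,\rho,C_l$ such that, for $0<\alpha\le\alpha_0$ and $0<\delta\le\delta_0$, problem \eqref{steady} has exactly one solution $F^s$ with $\|w_l\mu^{-1/2}(F^s-\mu)\|_{L^\infty}\le\rho$. It has the form \eqref{exp-F}, with
\begin{equation}\label{bound-G}
\|w_lG_1^\alpha\|_{L^\infty}+\|w_lG_1^\delta\|_{L^\infty}+\|w_lG_R\|_{L^\infty}\le C_l .
\end{equation}
\begin{enumerate}
\item[(a)] $G_1^\alpha$ is the only solution of its problem \eqref{corr} with $w_lG$ bounded. It depends only on $(y,v)$, and it is odd in $v_x$ and even in $v_z$.
\item[(b)] $G_1^\delta$ is the only solution of its problem \eqref{corr} with $w_lG$ bounded.
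\item[(c)] $G_R$ is the only solution of \eqref{corr}--\eqref{corr-R} with $\|w_lG_R\|_{L^\infty}\le C_l$.
\end{enumerate}
\end{theorem}

The second theorem concerns the evolution problem
\begin{equation}\label{unsteady}
\partial_tF+v\cdot\nabla_\bx F=Q(F,F),\qquad F|_{\gamma_-}=M_w\cJ F,\qquad F|_{t=0}=F_0 .
\end{equation}

\begin{theorem}\label{thm-2}
Let $-3<\gamma\le1$. There are $l_0>1$ and $\lambda>0$ such that, for every $l\ge l_0$, there are positive constants $\alpha_0,\delta_0,\varepsilon_0,C_l$ with the following property. Suppose that $0<\alpha\le\alpha_0$, $0<\delta\le\delta_0$, and
\[
F_0\ge0,\qquad \mass[F_0-F^s]=0,\qquad \|w_l(F_0-F^s)\|_{L^\infty}\le\varepsilon_0 .
\]
Then \eqref{unsteady} has a global solution $F\ge0$ with $\mass[F(t)]=2$. It is the only solution for which $w_lF$ is bounded on bounded time intervals. For all $t\ge0$:
\begin{enumerate}
\item[(i)] if $0\le\gamma\le1$, then
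\[
\|w_l(F(t)-F^s)\|_{L^\infty}\le C_le^{-\lambda t}\|w_l(F_0-F^s)\|_{L^\infty};
\]
\item[(ii)] if $-3<\gamma<0$ and $0\le m\le l-l_0$, then
\[
\|w_{l-m}(F(t)-F^s)\|_{L^\infty}\le C_l(1+t)^{-2m/|\gamma|}\|w_l(F_0-F^s)\|_{L^\infty}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
(i) These statements contain Theorems 1.1 and 1.2 of \cite{CZ}. The case $m=0$ is the uniform bound for soft potentials. The restriction $l>1$ in the first theorem, and $l\ge l_0+|\gamma|/2$ for algebraic decay in the second, are not needed here.

(ii) After decreasing $\alpha_0$ and $\delta_0$, we may take $F_0=\mu$ in Theorem~\ref{thm-2}. Letting $t\to\infty$ shows that $F^s\ge0$.

(iii) Our linear estimate is proved by contradiction, so the constants are not explicit. We also use that the walls are flat. The results of \cite{CZ} on damped transport in general $C^1$ domains play no role in the two theorems, and we do not revisit them.
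\end{remark}

Let us describe the proof. Duhamel's formula turns the equation linearized at $\mu$, with resting isothermal walls, into $f-\cA f=h$. The term $h$ contains the initial datum, the nonlinearity and the difference $M_w-M$. We show that
\begin{equation}\label{key-intro}
\|f\|\le C\Big(\|f-\cA f\|+\sup_t|\mass[f(t)]|\Big)
\end{equation}
in weighted supremum norms over $-\infty<t<\tau$, with $C$ independent of $\tau$. Two facts lead to this estimate.

First, velocity averages of the transport terms are convolutions with $L^1$ kernels. Weak convergence of approximate solutions therefore implies uniform convergence, apart from a large-velocity term of norm at most $1/4$. Second, a bounded ancient solution with zero mass vanishes. Indeed, its limit as $t\to-\infty$ dissipates nothing, so it is transported freely from wall to wall, and this forces the wall flux to be constant. Neither fact requires a spectral gap, so hard and soft potentials are treated together. A steady function is one particular bounded function on a half-line, so \eqref{key-intro} covers both problems.

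Several ingredients are borrowed. Deriving an estimate from compactness and a Liouville theorem is a standard scheme in elliptic theory \cite{Sim}. Contradiction arguments give $L^2$ decay for kinetic equations in \cite{Guo,HL}, and limits of time translates are used in \cite{Des}. The smoothing effect of alternating collisions and transport goes back to Vidav \cite{Vid}. Finite-rank approximation is a classical tool of neutron transport \cite{MK}; see \cite{LMR} for diffuse boundary operators. The smallness of the gain term at large velocities for high polynomial weights comes from \cite{AEP}; see also \cite{GMM,Cao}. Our passage between weights is a form of Caflisch's decomposition \cite{Caf} and of the factorization method \cite{GMM}. The wall-to-wall flux operator and the time weight for soft potentials are taken from \cite{CZ}; such interpolation between velocity weights goes back to \cite{SG}. Non-negativity is proved by estimating the negative part, as in \cite{LZ}. Everything we need from these sources is proved below.

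Section~\ref{sec-2} contains the collision estimates, and Section~\ref{sec-3} the mild formulation and the compactness lemma. The linear theory is in Section~\ref{sec-4}. Theorem~\ref{thm-1} is proved in Section~\ref{sec-5}, and Theorem~\ref{thm-2} in Sections~\ref{sec-6} and~\ref{sec-7}.

\section{Preliminaries}\label{sec-2}

We do not divide perturbations by $\sqrt\mu$. The linearized operator is then $\cL f=-Q(\mu,f)-Q(f,\mu)=\nu f-\cK f$, where
\[
\nu(v)=b_0\int_{\R^3}|v-v_*|^\gamma\mu(v_*)\,dv_*\sim\jv^\gamma,\qquad
\cK f=Q_+(\mu,f)+Q_+(f,\mu)-Q_-(f,\mu),
\]
and $b_0=\int_{\mathbb S^2}B_0\,d\omega>0$. Let $\cK^\sharp$ be the same operator with $+Q_-$ in place of $-Q_-$, so that $|\cK f|\le\cK^\sharp|f|$. The collision symmetries give $\int Q(F,G)\,dv=0$. With $h=f/\mu$ and $[h]=h(v)+h(v_*)-h(v')-h(v_*')$, they also give
\begin{equation}\label{H}
\cL f=\iint B\mu(v)\mu(v_*)[h]\,d\omega\,dv_*,\qquad
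\int\frac{f\cL f}\mu\,dv=\frac14\iiint B\mu(v)\mu(v_*)[h]^2\,d\omega\,dv_*\,dv,
\end{equation}
whenever $\nu f^2/\mu$ is integrable. Thus $\int f\cL f/\mu\,dv\ge0$, with equality only if $\cL f=0$.

We use Carleman's coordinates. Write $v_*-v=p+q$, with $p$ parallel and $q$ orthogonal to $\omega$. Then $v'=v+p$, $v_*'=v+q$, and $d\omega\,dv_*=2|p|^{-1}d\Sigma$, where
\[
d\Sigma=|p|^{-1}\,dq|_{p^\perp}\,dp=|q|^{-1}\,dp|_{q^\perp}\,dq .
\]
The two expressions agree by the coarea formula for the function $p\cdot q$. Hence
\begin{equation}\label{carleman}
Q_+(F,G)(v)=\int\beta(p,q)F(v+q)G(v+p)\,d\Sigma,\qquad 0\le\beta\le C|p+q|^{\gamma-1},
\end{equation}
where $\beta=2|p+q|^\gamma|p|^{-1}B_0(|p|/|p+q|)$. Conservation of energy gives
\begin{equation}\label{energy}
|v+p|^2+|v+q|^2\ge|v|^2 .
\end{equation}

\begin{lemma}\label{lem-Q}
Let $\psi=w_l^{-1}\sqrt\mu$ with $l\ge0$ (the Gaussian case), or $\psi=w_l^{-1}$ with $l\ge3$ (the polynomial case). Then
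\begin{equation}\label{bilinear}
Q_\pm(\psi,\psi)\le C_\psi\,\nu\psi .
\end{equation}
There is $l_*\ge3$ such that, in the Gaussian case and in the polynomial case with $l\ge l_*$, some $R_\psi$ satisfies
\begin{equation}\label{tail}
\cK^\sharp\psi\le\tfrac14\nu\psi\qquad\text{for }|v|\ge R_\psi .
\end{equation}
\end{lemma}

\begin{proof}
Since $\psi\le C\jv^{-6}$, we have $\int|v-v_*|^a\psi(v_*)\,dv_*\le C\jv^a$ for $-3<a\le1$. This proves \eqref{bilinear} for $Q_-$. In the Gaussian case it also handles $Q_+$, because $\psi(v')\psi(v_*')\le\psi(v)\sqrt{\mu(v_*)}$.

Regard $\psi$ as a function of $|v|$. Its integral over the part of any plane lying outside the ball of radius $d$ about the origin is at most $\Psi(d)=2\pi\int_d^\infty\psi(s)s\,ds$. We have
\begin{equation}\label{plane}
\Psi(d)=\frac{\pi}{l-1}\langle d\rangle^2\psi(d)\quad\text{(polynomial case)},\qquad
\Psi(d)\le4\pi\psi(d)\quad\text{(Gaussian case)}.
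\end{equation}

Consider $Q_+(\psi,\psi)$ in the polynomial case. Where $|v-v_*|\le\jv/2$, both $\langle v'\rangle$ and $\langle v_*'\rangle$ are at least $\jv/2$. This region contributes at most $C\jv^{\gamma+3}\psi^2\le C\nu\psi$. Elsewhere $\beta\le C\jv^{\gamma-1}$. By \eqref{energy} and the symmetry of $\Sigma$, it suffices to integrate over $|v+p|\ge|v|/\sqrt2$. Integrating first in $p\in q^\perp$ gives the bound
\[
C\jv^{\gamma-1}\Psi(|v|/\sqrt2)\int|q|^{-1}\psi(v+q)\,dq\le C\nu\psi .
\]

To prove \eqref{tail}, fix $a>0$ and put $\mu_a=\mu\one_{|v|\le a}$. If $|v|>a\ge|v+q|$, then $|p+q|\ge|q|\ge|v|-a$ and $|v+p|^2\ge|v|^2-a^2$. Therefore
\[
Q_+(\mu_a,\psi)+Q_+(\psi,\mu_a)\le C_0(|v|-a)^{\gamma-2}\,\Psi\big(\sqrt{|v|^2-a^2}\big),
\]
where $C_0$ depends only on $B$. Divide by $\nu\psi$ and let $|v|\to\infty$. By \eqref{plane}, the upper limit is $0$ in the Gaussian case and at most $C_1/(l-1)$ in the polynomial case, with $C_1$ depending only on $B$. By \eqref{bilinear}, the part $\mu-\mu_a$ contributes at most $2C_\psi\sup_{|v|>a}\mu/\psi$, which tends to $0$ as $a\to\infty$. Finally, $Q_-(\psi,\mu)\le C\nu\mu=o(\nu\psi)$. So any $l_*\ge3$ with $C_1/(l_*-1)<1/4$ will do.
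\end{proof}

We call $\psi$ \emph{admissible} if $\psi=w_l^{-1}\sqrt\mu$ with $l\ge0$, or $\psi=w_l^{-1}$ with $l\ge l_*$. We write $\|f\|_\psi$ for the essential supremum of $|f|/\psi$ over all variables of $f$. Then \eqref{bilinear} gives
\begin{equation}\label{Q-norm}
\|\nu^{-1}Q_\pm(f,g)\|_\psi\le C\|f\|_\psi\|g\|_\psi,\qquad \cK^\sharp\psi\le C\nu\psi .
\end{equation}

\begin{lemma}\label{lem-rank}
Let $\psi$ be admissible and $R,\varepsilon>0$. There are finitely many bounded functions $a_i(v)$, and functions $b_i(v)$ with $b_i\psi\in L^1$, such that
\[
\Big|\cK f(v)-\sum_ia_i(v)\int b_if\,dv_*\Big|\le\varepsilon\|f\|_\psi\qquad\text{for }|v|\le R .
\]
\end{lemma}

\begin{proof}
Let $\psi_0=w_3^{-1}$, so that $\psi\le C\psi_0$. By \eqref{carleman}, $\cK f(v)=\int k[\mu(v+\cdot)](q)\,f(v+q)\,dq$, where
\[
k[\phi](q)=|q|^{-1}\int_{q^\perp}\big(\beta(p,q)+\beta(q,p)\big)\phi(p)\,dp-b_0|q|^\gamma\phi(0).
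\]
Inequality \eqref{bilinear} at $v=0$ gives $\int|k[\phi]|\psi_0\,dq\le C\sup|\phi|/\psi_0$. The map $v\mapsto\mu(v+\cdot)/\psi_0$ is continuous in the supremum norm, and translations act continuously on $L^1(\psi_0\,dq)$. Hence the kernel $k_v=k[\mu(v+\cdot)](\cdot-v)$ of $\cK$ is a continuous function of $v$ with values in $L^1(\psi_0\,dv_*)$. Partition the ball $|v|\le R$ into small sets $E_i$, choose $v_i\in E_i$, and take $a_i=\one_{E_i}$ and $b_i=k_{v_i}$.
\end{proof}

Finally, we assume from now on that $\alpha\le1$ and $\delta\|\vartheta\|_{L^\infty}\le1/2$. The derivatives of $M_w$ in $(U,T)$ up to order two are then bounded by $C\jv^4e^{-|v-Ue_x|^2/3}$. For every admissible $\psi$, Taylor's formula gives
\begin{equation}\label{wall}
\|M_w-M\|_\psi\le C(\alpha+\delta),\qquad
\|\sqrt\mu\,\eta_1^\alpha\|_\psi+\|\sqrt\mu\,\eta_1^\delta\|_\psi+\|\sqrt\mu\,\eta_R\|_\psi\le C .
\end{equation}
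The four functions in \eqref{wall} have zero incoming flux, since $M_w$ has flux one for all $(U,T)$.

\section{Mild formulation and compactness}\label{sec-3}

\subsection{The integral equation}

For $\psi$ admissible and $\tau\le\infty$, let $X_{\psi,\tau}$ be the space of functions on
\[
(-\infty,\tau)\times\big((\Omega\times\R^3)\cup\gamma_+\big)
\]
with $f/\psi$ essentially bounded. The measure is $dt\,d\bx\,dv$ in the interior and $dt\,d\gamma$ on $\gamma_+$. We write $\|\cdot\|_{\psi,\tau}$ for the norm $\|\cdot\|_\psi$ restricted to $t<\tau$, and $X_\psi=X_{\psi,\infty}$. Bounded sequences in $X_{\psi,\tau}$ have weak-$*$ convergent subsequences.

For $v_y\ne0$, let $t_b=t_b(\bx,v)$ be the time in which the backward ray $\bx-sv$ reaches a wall. On $\gamma_+$ we have $t_b=2/|v_y|$. The solution of $(D+\nu)f=S$, $f|_{\gamma_-}=r$ is
\[
\cT(S,r)=e^{-\nu t_b}r(t-t_b,\bx-t_bv,v)+\int_0^{t_b}e^{-\nu s}S(t-s,\bx-sv,v)\,ds,
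\]
and $\|\cT(S,r)\|_{\psi,\tau}\le\|\nu^{-1}S\|_{\psi,\tau}+\|r\|_{\psi,\tau}$. Define
\[
\cA f=\cT(\cK f,M\cJ f),\qquad \cB_Rf=\cT(\one_{|v|>R}\cK f,0).
\]
These operators are bounded on $X_{\psi,\tau}$, commute with time translations, and use only past values of $f$. For any two admissible weights $\psi,\psi'$,
\begin{equation}\label{split}
\|\cB_Rf\|_{\psi,\tau}\le\tfrac14\|f\|_{\psi,\tau}\quad(R\ge R_\psi),\qquad
\|(\cA-\cB_R)f\|_{\psi',\tau}\le C_R\|f\|_{\psi,\tau}.
\end{equation}
The first bound is \eqref{tail}. The second holds because $\one_{|v|\le R}\psi$ and $M$ are bounded by multiples of $\psi'$.

If a point is described by the point at which its characteristic entered $\Omega$ and the time $s$ elapsed since then, $dt\,d\bx\,dv$ becomes $ds\,dt\,d\gamma$. Crossing the channel preserves $dt\,d\gamma$. By Fubini's theorem, $\cT$ respects null sets and is the adjoint of an operator between $L^1$ spaces. The same is true of the integral operators $\cK$ and $\cJ$. Thus $\cA$ is weak-$*$ continuous. The same coordinates give Green's formula
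\begin{equation}\label{green}
\frac d{dt}\mass[u]=\mass[Du]+\int_{\gamma_-}u\,d\gamma-\int_{\gamma_+}u\,d\gamma
\end{equation}
for any $u$ that is absolutely continuous along almost every characteristic, provided that $u$ and the three integrands are integrable over bounded time intervals.

The linear problem that we need is
\begin{equation}\label{linear}
Df+\cL f=S,\qquad f|_{\gamma_-}=M\cJ f+r .
\end{equation}
On $(-\infty,\tau)$ it is equivalent to $f-\cA f=\cT(S,r)$. If it is posed for $t>0$ with $f(0)=f_0$, we extend $f$, $S$ and $r$ by zero to $t<0$. It is then equivalent to
\begin{equation}\label{cauchy}
f-\cA f=\cT(S,r)+\one_{0<t<t_b}\,e^{-\nu t}f_0(\bx-tv,v).
\end{equation}
We call $(S,r)$ \emph{conservative} if $\int S\,dv=0$ in $\Omega$ and $\int_{n\cdot v<0}r|v_y|\,dv=0$ on $\partial\Omega$. In that case $\mass[f]$ is constant in time, by \eqref{green}.

\subsection{Weak convergence implies uniform convergence}

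In the next lemma, \emph{locally uniformly} means in $L^\infty$ over $-N<t<0$ and all other variables, for every $N$.

\begin{lemma}\label{lem-compact}
Let $f_n\to0$ weak-$*$ in $X_{\psi,0}$, and suppose that $\|f_n-\cA f_n\|_{\psi,0}\to0$. Then, for every $R$,
\[
(f_n-\cB_Rf_n)/\psi\to0\quad\text{locally uniformly}.
\]
In particular, $f_n\to0$ uniformly on sets where $t$ and $v$ are bounded.
\end{lemma}

\begin{proof}
The sequence $f_n$ is bounded. We use the following fact: if $\kappa\in L^1(\R^d)$ and $\phi_n\to0$ weak-$*$ in $L^\infty(\R^d)$, then $\kappa*\phi_n\to0$ uniformly on bounded sets. Indeed, these convolutions converge pointwise and are equicontinuous. We regard functions as periodic in $x,z$ and extend them by zero to $t>0$ and to $|y|>1$.

\smallskip
\noindent\textbf{Step 1. The collision term.}
We claim that, if $b\psi\in L^1(\R^3)$, then
\begin{equation}\label{step1}
\int b(v)\,\cT(\cK f_n,0)\,dv\to0\quad\text{locally uniformly}.
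\end{equation}
The claim includes points of a wall, when $b$ is supported on the outgoing velocities. Since $|\cT(\cK f_n,0)|\le C\psi$, we may assume that $b$ is bounded with compact support. By Lemma~\ref{lem-rank}, we may then replace $\cK f_n$ by a single term $a(v)\phi_n(t,\bx)$, with $a$ bounded and $\phi_n\to0$ weak-$*$. Because $\phi_n$ vanishes outside the channel, the integral in \eqref{step1} becomes
\[
\int_{\R^3}\int_0^\infty(ab)(v)\,e^{-\nu(v)s}\phi_n(t-s,\bx-sv)\,ds\,dv=(\kappa*\phi_n)(t,\bx).
\]
Here $\kappa(s,\xi)=\one_{s>0}\,s^{-3}(ab)(\xi/s)\,e^{-s\nu(\xi/s)}$, and $\|\kappa\|_{L^1(\R^4)}=\int|ab|\nu^{-1}dv<\infty$. The claim follows.

\smallskip
\noindent\textbf{Step 2. The wall term.}
Let $j_n^\pm(t,x,z)$ be the value of $\cJ f_n$ on $y=\pm1$. Then $j_n^\pm\to0$ weak-$*$. On $y=\pm1$,
\[
\cJ\cT(0,M\cJ f_n)=\int_{\pm v_y>0}|v_y|Me^{-2\nu/|v_y|}\,j_n^\mp\big((t,x,z)-\Xi(v)\big)\,dv,
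\qquad \Xi(v)=\frac2{|v_y|}(1,v_x,v_z).
\]
The map $\Xi$ is a diffeomorphism from each half-space $\pm v_y>0$ onto $(0,\infty)\times\R^2$. So this integral is a convolution with a function in $L^1(\R^3)$, and it tends to zero locally uniformly. Together with \eqref{step1} for $b=|v_y|\one_{\pm v_y>0}$ and the hypothesis on $f_n-\cA f_n$, this gives $\cJ f_n\to0$ locally uniformly. Since $\sup_ve^{-\nu s}M/\psi\to0$ as $s\to\infty$, the distant past contributes little, and we obtain
\begin{equation}\label{step2}
\cT(0,M\cJ f_n)/\psi\to0\quad\text{locally uniformly}.
\end{equation}

\smallskip
\noindent\textbf{Step 3. Conclusion.}
By \eqref{step1} and \eqref{step2}, $\int bf_n\,dv\to0$ locally uniformly whenever $b\psi\in L^1$. Lemma~\ref{lem-rank} then gives $\one_{|v|\le R}\cK f_n\to0$ locally uniformly. As $\nu$ and $\psi$ are bounded below on $|v|\le R$, the same holds for $\cT(\one_{|v|\le R}\cK f_n,0)/\psi$. Adding \eqref{step2} proves the first assertion. The second follows because $\cB_Rf_n=0$ for $|v|\le R$.
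\end{proof}

\subsection{Large damping}

The following bound will give both solvability of \eqref{cauchy} and non-negativity. Let $\cT_\Lambda$ be defined like $\cT$, with $\nu+\Lambda$ in place of $\nu$. Fix $c=c(\psi)$ with $M,M_w\le c\psi$. On $X_\psi$ we use the equivalent norm
\[
\tn u=\|u\|_\psi+2c\,\big\|\cJ|u|\big\|_{L^\infty},
\]
which is monotone in $|u|$.

\begin{lemma}\label{lem-damp}
For $\Lambda$ large, the positive operator $\cA^\sharp_\Lambda u=\cT_\Lambda(\cK^\sharp u,c\psi\cJ u)$ satisfies $\tn{\cA_\Lambda^\sharp u}\le\frac12\tn u$.
\end{lemma}

\begin{proof}
We may assume $u\ge0$. By \eqref{tail} and \eqref{Q-norm}, $\cK^\sharp\psi\le\frac14(\nu+\Lambda)\psi$ for all $v$ once $\Lambda$ is large. Hence $\|\cA^\sharp_\Lambda u\|_\psi\le\frac14\|u\|_\psi+c\|\cJ u\|_{L^\infty}$. On $\gamma_+$,
\[
\cA_\Lambda^\sharp u\le C\|u\|_\psi\,\psi\Big(\frac\nu{\nu+\Lambda}+e^{-2\Lambda/|v_y|}\Big).
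\]
By dominated convergence, $2c\|\cJ\cA^\sharp_\Lambda u\|_{L^\infty}\le\frac14\|u\|_\psi$ for $\Lambda$ large. Add the two bounds.
\end{proof}

\section{The linear problem}\label{sec-4}

\subsection{Uniform a priori estimate}

\begin{lemma}[Liouville theorem]\label{lem-liouville}
If $f\in X_{\psi,0}$ satisfies $f=\cA f$ and $\mass[f]=0$, then $f=0$.
\end{lemma}

\begin{proof}
\textbf{Step 1. Gaussian decay.}
Let $\psi'=w_2^{-1}\sqrt\mu$ and $R\ge\max\{R_\psi,R_{\psi'}\}$. By \eqref{split}, $f=\sum_{k\ge0}\cB_R^k(\cA-\cB_R)f$, and this series also converges in $X_{\psi',0}$. So we may assume $\psi=\psi'$.

We can now apply \eqref{green} to $f^2/\mu$. The energy $E[f]=\mass[f^2/\mu]$ is bounded, and
\begin{equation}\label{diss}
\frac d{dt}E[f]=-2\,\mass\Big[\frac{f\cL f}\mu\Big]-\int_{\gamma_+}\frac{(f-M\cJ f)^2}\mu\,d\gamma\le0 .
\end{equation}
For the boundary term we expanded the square and used that $M=\sqrt{2\pi}\mu$ has flux one.

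\smallskip
\noindent\textbf{Step 2. The case of constant energy.}
Suppose that $E[f]$ is constant. Then \eqref{diss} and \eqref{H} give $\cL f=0$, and $f=M\cJ f$ on $\gamma_+$ as well as on $\gamma_-$. Thus $f$ is constant along characteristics. Let $j^\pm$ be the value of $\cJ f$ on $y=\pm1$. Following characteristics from the lower wall to the upper one, we get
\[
j^+(t,x,z)=j^-\big((t,x,z)-\Xi(v)\big)\qquad\text{for a.e. }(t,x,z)\text{ and }v_y>0 .
\]
Since $\Xi$ is a diffeomorphism onto $(0,\infty)\times\R^2$, this says that $j^+(t,x,z)=j^-(t',x',z')$ for almost all pairs with $t'<t<0$. Hence $j^+$ and $j^-$ equal the same constant, and $f$ is that constant times $M$. The mass condition gives $f=0$.

\smallskip
\noindent\textbf{Step 3. The general case.}
By \eqref{diss}, $E[f](t)$ increases to a finite limit $E_\infty$ as $t\to-\infty$. A subsequence of the translates $f_n(t)=f(t-n)$ converges weak-$*$ in $X_{\psi,0}$ to some $g$, with $g=\cA g$ and $\mass[g]=0$. Lemma~\ref{lem-compact}, applied to $f_n-g$, shows that the convergence is uniform for bounded $t$ and $v$. By dominated convergence, $E[g]\equiv E_\infty$. Step 2 gives $g=0$. Therefore $E[f]\le E_\infty=0$.
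\end{proof}

\begin{proposition}\label{prop-key}
For each admissible $\psi$ there is $C$ such that, for all $\tau\le\infty$ and all $f\in X_{\psi,\tau}$,
\begin{equation}\label{key}
\|f\|_{\psi,\tau}\le C\Big(\|f-\cA f\|_{\psi,\tau}+\|\mass[f]\|_{L^\infty(-\infty,\tau)}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Otherwise there are $\tau_n$ and $f_n$ with $\|f_n\|_{\psi,\tau_n}=1$ for which the bracket tends to zero. Choose a finite $t_n\le\tau_n$ such that the essential supremum of $|f_n|/\psi$ over $t_n-1<t<t_n$ is at least $1/2$. Restrict $f_n$ to $t<t_n$ and translate $t_n$ to $0$.

A subsequence converges weak-$*$ in $X_{\psi,0}$. Its limit satisfies $f=\cA f$ and $\mass[f]=0$, so it is zero by Lemma~\ref{lem-liouville}. Lemma~\ref{lem-compact} with $R=R_\psi$, together with \eqref{split}, now gives $|f_n|/\psi\le\frac14+o(1)$ on $-1<t<0$. This contradicts the choice of $t_n$.
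\end{proof}

In particular, every solution $f\in X_{\psi,\tau}$ of the Cauchy problem \eqref{cauchy} with $\mass[f]=0$ obeys
\begin{equation}\label{lin-est}
\|f\|_{\psi,\tau}\le C\big(\|f_0\|_\psi+\|\nu^{-1}S\|_{\psi,\tau}+\|r\|_{\psi,\tau}\big).
\end{equation}

\subsection{Existence and uniqueness}

\begin{proposition}\label{prop-solve}
Let $\psi$ be admissible, and let $(S,r)$ be conservative with $\|\nu^{-1}S\|_\psi+\|r\|_\psi<\infty$.
\begin{enumerate}
\item[(i)] If $\|f_0\|_\psi<\infty$ and $\mass[f_0]=0$, the Cauchy problem \eqref{cauchy} has a unique solution in $X_\psi$. It has zero mass and satisfies \eqref{lin-est}.
\item[(ii)] If $S$ and $r$ are independent of $t$, then \eqref{linear} on the whole time axis has a unique solution $f=\cG(S,r)\in X_\psi$ with zero mass. It is independent of $t$, and $\|f\|_\psi\le C(\|\nu^{-1}S\|_\psi+\|r\|_\psi)$.
\end{enumerate}
\end{proposition}

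\begin{proof}
(i) Let $h$ be the right side of \eqref{cauchy}. For $u=e^{-\Lambda t}f$ the equation reads
\[
u=\cT_\Lambda(\cK u,M\cJ u)+e^{-\Lambda t}h .
\]
The first term on the right is bounded in modulus by $\cA_\Lambda^\sharp|u|$. By Lemma~\ref{lem-damp}, the equation can be solved by contraction among the functions in $X_\psi$ that vanish for $t<0$. Then $f\in X_{\psi,\tau}$ for each finite $\tau$, and $\mass[f]=0$ by \eqref{green}. Now \eqref{lin-est} gives $f\in X_\psi$. Applied to a difference of solutions, it also gives uniqueness.

(ii) Apply (i) with zero datum at the initial time $-n$. The solutions are bounded in $X_\psi$, and any weak-$*$ limit satisfies $f-\cA f=\cT(S,r)$ and $\mass[f]=0$. The bound and uniqueness follow from \eqref{key}. By uniqueness, $f$ equals each of its time translates.
\end{proof}

\section{Construction of steady solutions}\label{sec-5}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
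Take $\psi=w_l^{-1}\sqrt\mu$. For time-independent $f\in X_\psi$, the function $F=\mu+f$ solves \eqref{steady} if and only if
\begin{equation}\label{fix-steady}
f=\cG\big(Q(f,f),\,(M_w-M)\cJ(\mu+f)\big).
\end{equation}
The pair of sources is conservative. Consider the right side on the ball $\|f\|_\psi\le\rho\le1$. By \eqref{Q-norm}, \eqref{wall} and Proposition~\ref{prop-solve}, its norm is at most $C(\|f\|_\psi^2+\alpha+\delta)$, and its Lipschitz constant is at most $C(\rho+\alpha+\delta)$. Choose $\rho$ small, and then $\alpha_0,\delta_0$ small. There is a unique fixed point $f^s$ in the ball, and
\begin{equation}\label{fs}
\|f^s\|_\psi\le C(\alpha+\delta).
\end{equation}

After multiplication by $\sqrt\mu$, problem \eqref{corr} is the steady, zero-mass case of \eqref{linear}. So the first-order corrections exist, are unique, and are given by
\[
\sqrt\mu\,G_1^\alpha=\cG(0,\sqrt\mu\,\eta_1^\alpha),\qquad
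\sqrt\mu\,G_1^\delta=\cG(0,\sqrt\mu\,\eta_1^\delta).
\]
They satisfy \eqref{bound-G} by \eqref{wall}. The problem for $G_1^\alpha$ is invariant under translations in $x$ and $z$, so uniqueness shows that $G_1^\alpha=G_1^\alpha(y,v)$. The functions $-G_1^\alpha(y,-v_x,v_y,v_z)$ and $G_1^\alpha(y,v_x,v_y,-v_z)$ solve the same problem, which gives the two parities.

Define $G_R$ by \eqref{exp-F}, with $\sqrt\mu\,G^s=f^s$. Since $\cJ\mu=(2\pi)^{-1/2}$, equations \eqref{exp-M} and \eqref{fix-steady} give
\[
(\alpha^2+\delta^2)\sqrt\mu\,G_R=\cG\big(Q(f^s,f^s),\,(\alpha^2+\delta^2)\sqrt\mu\,\eta_R+(M_w-M)\cJ f^s\big).
\]
This is \eqref{corr}--\eqref{corr-R}. By \eqref{wall} and \eqref{fs}, the right side has norm at most $C(\alpha^2+\delta^2)$, which completes \eqref{bound-G}. Conversely, a solution of \eqref{corr}--\eqref{corr-R} with $\|w_lG_R\|_{L^\infty}\le C_l$ yields a solution of \eqref{fix-steady}. For small $\alpha_0,\delta_0$ it lies in the ball, so it equals $f^s$.
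\end{proof}

By the uniqueness statement for $l=0$, the steady states obtained for different $l$ coincide when $\alpha$ and $\delta$ are small.

\section{Global existence for the unsteady problem}\label{sec-6}

Set $l_0=l_*+2$ and fix $l\ge l_0$. We use two polynomial weights,
\[
\psi=w_l^{-1},\qquad \psi_*=w_{l_*}^{-1}.
\]
The steady perturbation $f^s=F^s-\mu$ satisfies \eqref{fs} for both, since $\sqrt\mu\le C\psi$. Put $\sigma=\alpha+\delta+\varepsilon_0$ and $g_0=F_0-F^s$. The function $g=F-F^s$ must solve \eqref{cauchy} with datum $g_0$ and sources
\begin{equation}\label{sources}
S=N(g,g),\quad r=(M_w-M)\cJ g,\qquad\text{where } N(g,h)=Q(f^s,h)+Q(h,f^s)+Q(g,h).
\end{equation}
These sources are conservative for every $g$.

\begin{proposition}\label{prop-global}
Under the hypotheses of Theorem~\ref{thm-2}, with $\alpha_0,\delta_0,\varepsilon_0$ small, problem \eqref{unsteady} has a global solution $F=F^s+g$ with
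\begin{equation}\label{global}
\mass[g]=0,\qquad \|g\|_\psi\le C_l\|g_0\|_\psi .
\end{equation}
It is non-negative, and it is the only solution for which $w_lF$ is bounded on bounded time intervals.
\end{proposition}

\begin{proof}
\textbf{Step 1. Existence.}
Given $g\in X_\psi$ vanishing for $t<0$, solve \eqref{cauchy} with datum $g_0$ and the sources \eqref{sources}, using Proposition~\ref{prop-solve}(i). On the ball $\|g\|_\psi\le\rho$, the solution has norm at most $C\|g_0\|_\psi+C(\alpha+\delta+\rho)\|g\|_\psi$. Its Lipschitz constant as a function of $g$ is at most $C(\alpha+\delta+\rho)$. With $\rho=2C\varepsilon_0$ and $\sigma$ small, we obtain a fixed point satisfying \eqref{global}. Below we write $f=F-\mu$ for $t>0$, so that $\|f\|_\psi\le C_l\sigma$.

\smallskip
\noindent\textbf{Step 2. Uniqueness.}
Let $\widetilde F$ be another solution in the stated class. Then $u=\widetilde F-F$ solves \eqref{cauchy} with zero datum and the conservative sources
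\[
S=Q(f,u)+Q(u,f)+Q(u,u),\qquad r=(M_w-M)\cJ u .
\]
So $\mass[u]=0$. For $d(\tau)=\|u\|_{\psi_*,\tau}$, estimate \eqref{lin-est} gives $d\le C(\sigma+d)d$. If $C\sigma\le1/2$, each value $d(\tau)$ is therefore either $0$ or at least $1/(2C)$.

Suppose that $\tau_0=\sup\{\tau:d(\tau)=0\}$ is finite. Then $u=0$ for $t<\tau_0$, and
\[
u=\cT(\cK u+S,0)+\cT(0,M_w\cJ u).
\]
Let $t<\tau_0+s$, with $0<s\le1$. The first term is $O(s\nu\psi)=O(s\psi_*)$, with a constant depending on $\widetilde F$. The second is $O(\psi)$, and on $\gamma_+$ it vanishes unless $|v_y|>2/s$. Hence $\cJ u\to0$ uniformly on $t<\tau_0+s$ as $s\to0$. Inserting this into the second term gives $d(\tau_0+s)\to0$. Thus $d(\tau_0+s)=0$ for small $s$, a contradiction.

\smallskip
\noindent\textbf{Step 3. Non-negativity.}
Let $u=\max\{-F,0\}$ for $t>0$, extended by zero to $t<0$. Then $u\le|f|$, $u(0)=0$, and $u\le c\psi\cJ u$ on $\gamma_-$. Along characteristics $Du=-\one_{F<0}DF$, so
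\[
(D+\nu)u=-\one_{F<0}\,Q_+(F,F)-Q_-(f,u).
\]
We have $-Q_+(F,F)\le Q_+(|F|,u)+Q_+(u,|F|)$ and $|F|\le\mu+|f|$. It follows that
\[
(D+\nu)u\le\cK^\sharp u+Pu,\qquad Pu=Q_+(|f|,u)+Q_+(u,|f|)+Q_-(|f|,u).
\]
Hence $\tilde u=e^{-\Lambda t}u\in X_\psi$ satisfies $0\le\tilde u\le\cA_\Lambda^\sharp\tilde u+\cT_\Lambda(P\tilde u,0)$. Lemma~\ref{lem-damp} and \eqref{Q-norm} give $\tn{\tilde u}\le(\frac12+C_l\sigma)\tn{\tilde u}$. For small $\sigma$ this forces $u=0$.
\end{proof}

\section{Asymptotic stability of the steady solution}\label{sec-7}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
Only the decay rates remain to be proved. Let $W\in C^1([0,\infty))$ be positive, with $W(0)=1$. The function $Wg$ has zero mass and lies in $X_{\psi,\tau}$ for each finite $\tau$. It solves \eqref{cauchy} with datum $g_0$ and sources
\begin{equation}\label{W-sources}
S=N(g,Wg)+W'g,\qquad r=(M_w-M)\cJ(Wg).
\end{equation}
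Apply \eqref{lin-est} with the weight $\psi_*$. The terms $N(g,Wg)$ and $r$ contribute at most $C_l\sigma\|Wg\|_{\psi_*,\tau}$, which we absorb. This leaves
\begin{equation}\label{W-est}
\|Wg\|_{\psi_*,\tau}\le C_*\big(\|g_0\|_\psi+\|\nu^{-1}W'g\|_{\psi_*,\tau}\big),
\end{equation}
with $C_*$ independent of $l$, $W$ and $\tau$.

\smallskip
\noindent\textbf{Case 1. $0\le\gamma\le1$.}
Here $\nu_0=\inf\nu>0$. Take $W=e^{\lambda t}$ with $\lambda=\nu_0\min\{\frac14,\frac1{2C_*}\}$. Then \eqref{W-est} gives $\|Wg\|_{\psi_*,\tau}\le2C_*\|g_0\|_\psi$. To return to the weight $\psi$, write $\cA=\cB_R+(\cA-\cB_R)$ in \eqref{cauchy}, with $R=R_\psi$. By \eqref{split} and \eqref{W-sources},
\[
\|Wg\|_{\psi,\tau}\le\Big(\frac14+\frac\lambda{\nu_0}+C_l\sigma\Big)\|Wg\|_{\psi,\tau}+C_l\|Wg\|_{\psi_*,\tau}+\|g_0\|_\psi .
\]
For small $\sigma$ the first term can be absorbed. Letting $\tau\to\infty$ proves (i).

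\smallskip
\noindent\textbf{Case 2. $-3<\gamma<0$.}
Take $W=(1+\varepsilon t)^k$ with $k=2(l-l_*)/|\gamma|>1$. The inequality $a^{k-1}b\le a^k+b^k$ for $a,b>0$ gives
\[
\nu^{-1}W'\le Ck\varepsilon(1+\varepsilon t)^{k-1}\jv^{|\gamma|}\le Ck\varepsilon\,(W+w_{l-l_*}).
\]
Hence $\|\nu^{-1}W'g\|_{\psi_*,\tau}\le Ck\varepsilon(\|Wg\|_{\psi_*,\tau}+\|g\|_\psi)$. Fix $\varepsilon=\varepsilon(l)$ small. Then \eqref{W-est} and \eqref{global} yield
\[
w_{l_*}|g|\le C_l(1+t)^{-k}\|g_0\|_\psi,\qquad w_l|g|\le C_l\|g_0\|_\psi .
\]
Raise the first bound to the power $m/(l-l_*)$ and the second to the power $1-m/(l-l_*)$, and multiply. Since $km/(l-l_*)=2m/|\gamma|$, this proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEP} L.~Arkeryd, R.~Esposito and M.~Pulvirenti, The Boltzmann equation for weakly inhomogeneous data, \emph{Comm. Math. Phys.} 111 (1987).

\bibitem{Caf} R.~E.~Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, \emph{Comm. Pure Appl. Math.} 33 (1980).

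\bibitem{Cao} C.~Cao, Cutoff Boltzmann equation with polynomial perturbation near Maxwellian, arXiv:2207.10272.

\bibitem{CP} C.~Cercignani and A.~Palczewski, Existence and uniqueness for nonlinear boundary value problems in kinetic theory, \emph{J. Stat. Phys.} 46 (1987).

\bibitem{CZ} Z.~Chang and M.~Zhong, Non-isothermal plane Couette flow for the Boltzmann equation in three dimensions, arXiv:2611.08159.

\bibitem{CHK} I-K.~Chen, C.-H.~Hsia and D.~Kawagoe, On the existence and regularity of weakly nonlinear stationary Boltzmann equations: a Fredholm alternative approach, arXiv:2501.02419.

\bibitem{Des} L.~Desvillettes, Convergence to equilibrium in large time for Boltzmann and B.G.K. equations, \emph{Arch. Ration. Mech. Anal.} 110 (1990).

\bibitem{DHWZ} R.~Duan, F.~Huang, Y.~Wang and Z.~Zhang, Effects of soft interaction and non-isothermal boundary upon long-time dynamics of rarefied gas, \emph{Arch. Ration. Mech. Anal.} 234 (2019); arXiv:1807.05700.

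\bibitem{DLY} R.~Duan, S.~Liu and T.~Yang, The Boltzmann equation for plane Couette flow, arXiv:2107.02458.

\bibitem{EGKM} R.~Esposito, Y.~Guo, C.~Kim and R.~Marra, Non-isothermal boundary in the Boltzmann theory and Fourier law, \emph{Comm. Math. Phys.} 323 (2013); arXiv:1111.5843.

\bibitem{ELM} R.~Esposito, J.~L.~Lebowitz and R.~Marra, The Navier--Stokes limit of stationary solutions of the nonlinear Boltzmann equation, \emph{J. Stat. Phys.} 78 (1995).

\bibitem{GMM} M.~P.~Gualdani, S.~Mischler and C.~Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, \emph{M\'em. Soc. Math. Fr.} 153 (2017).

\bibitem{Gui} J.-P.~Guiraud, Probl\`eme aux limites int\'erieur pour l'\'equation de Boltzmann en r\'egime stationnaire, faiblement non lin\'eaire, \emph{J. M\'ecanique} 11 (1972).

\bibitem{Guo} Y.~Guo, Decay and continuity of the Boltzmann equation in bounded domains, \emph{Arch. Ration. Mech. Anal.} 197 (2010); arXiv:0801.1121.

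\bibitem{HL} D.~Han-Kwan and M.~L\'eautaud, Geometric analysis of the linear Boltzmann equation I. Trend to equilibrium, \emph{Ann. PDE} 1 (2015).

\bibitem{Kaw} D.~Kawagoe, $H^s_x$ regularity of solutions to the stationary Boltzmann equation with the incoming boundary condition, arXiv:2507.18211.

\bibitem{LMR} B.~Lods, M.~Mokhtar-Kharroubi and R.~Rudnicki, Invariant density and time asymptotics for collisionless kinetic equations with partly diffuse boundary operators, arXiv:1812.05397.

\bibitem{LZ} X.~Lu and Y.~Zhang, On nonnegativity of solutions of the Boltzmann equation, \emph{Transport Theory Statist. Phys.} 30 (2001).

\bibitem{Med} R.~Medina, The Boltzmann equation with non-isothermal Maxwell boundary conditions, arXiv:2604.13572.

\bibitem{MK} M.~Mokhtar-Kharroubi, \emph{Mathematical Topics in Neutron Transport Theory: New Aspects}, World Scientific, 1997.

\bibitem{Sim} L.~Simon, Schauder estimates by scaling, \emph{Calc. Var. Partial Differential Equations} 5 (1997).

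\bibitem{SG} R.~M.~Strain and Y.~Guo, Almost exponential decay near Maxwellian, \emph{Comm. Partial Differential Equations} 31 (2006).

\bibitem{Vid} I.~Vidav, Spectra of perturbed semigroups with applications to transport theory, \emph{J. Math. Anal. Appl.} 30 (1970).

\end{thebibliography}

\end{document}
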